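\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of $W^{2,1}$ regularity]{A short proof of $W^{2,1}$ regularity\\
for the Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of De Philippis and Figalli that an Alexandrov solution of
$\lambda\le\det D^2u\le\Lambda$ with zero boundary values has Hessian locally in $L\log^kL$ for
every $k$. The argument yields $D^2u\in L^{1+\e}_{\rm loc}$ with an explicit $\e$.
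It compares $u$ with a convex function built from one-dimensional convex envelopes, and it needs
no strict convexity, geometry of sections, covering lemma, or smooth approximation.
\end{abstract}

\maketitle

\section{Introduction}

We consider continuous convex functions $u:\overline\Omega\to\R$, on a bounded convex domain
$\Omega\subset\R^n$, which are Alexandrov solutions of
\begin{equation}\label{MA}
\begin{cases}
\det D^2u=f &\text{in }\Omega,\\
u=0 &\text{on }\partial\Omega,
\end{cases}
\qquad\qquad 0<\lambda\le f\le\Lambda .
\end{equation}
The Hessian of a convex function is a measure. The question is whether these bounds on $f$
force it to be a function, and how integrable that function is.

Caffarelli showed that such solutions are strictly convex and $C^{1,\alpha}$ \cite{CA1,CA2}, and
that they are locally $W^{2,p}$ when $\Lambda/\lambda$ is close enough to $1$ in terms of $p$
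\cite{CAW2p}. By the examples of Wang \cite{wang}, no $p>1$ works for all values of
$\Lambda/\lambda$. De Philippis and Figalli \cite{DF} answered the question by proving that
$D^2u$ is locally in $L\log^kL$ for all $k$. This was improved to $L^{1+\e}$ by De Philippis,
Figalli and Savin \cite{DFS} and by Schmidt \cite{Sch}. In the plane there is also a proof by
quasiregular mappings \cite{DGT}. The sharp exponent was found recently by Lu, Yan, Yu and Zhou
\cite{LYYZ} for $n=2$, and by Liu and Lu \cite{LL} for all $n$.

The simplest proof in all dimensions that we know of is the one in \cite{DFS}. Like that of
\cite{DF}, it rests on the theory of sections developed from Caffarelli's work: affine
normalization, the engulfing properties, and a covering lemma. It also needs an approximation by
$C^2$ solutions. The proof in \cite{LL} uses smooth approximation, the $C^{1,\alpha}$ estimate and
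a penalized obstacle problem. Lyu \cite{Lyu} obtains $W^{2,1}$ regularity without sections, for a
wider class of Hessian equations, from the theory of mixed Hessian measures, but that argument
does not give higher integrability.

Here we give a proof that uses no regularity theory for \eqref{MA}, only the textbook facts on
convex functions listed in Proposition \ref{facts}. The statement below contains
\cite[Theorem 1.1]{DF}.

\begin{theorem}\label{reg}
Let $u$ be an Alexandrov solution of \eqref{MA}, and set $\e:=2^{-n-6}\lambda/\Lambda$. Then
$u\in W^{2,1+\e}_{\rm loc}(\Omega)$, and for every $\Omega'\subset\subset\Omega$
\begin{equation}\label{power}
\int_{\Omega'}\|D^2u\|^{1+\e}\le C,
\end{equation}
where $C$ depends only on $n,\lambda,\Lambda,\diam\Omega$ and $\dist(\Omega',\partial\Omega)$.
Consequently, for every $k\in\N\cup\{0\}$,
\begin{equation}\label{ulogu}
\int_{\Omega'}\|D^2u\|\log^k\big(2+\|D^2u\|\big)\le C(k,n,\lambda,\Lambda,\Omega,\Omega').
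\end{equation}
\end{theorem}

The application to optimal transport follows as in \cite{DF}.

\begin{corollary}
Let $f_1,f_2$ be probability densities on bounded domains $\Omega_1,\Omega_2\subset\R^n$, with
$0<\lambda\le f_i\le\Lambda$ in $\Omega_i$ and $\Omega_2$ convex. Then the optimal map $\nabla u$
from $f_1$ to $f_2$ for the quadratic cost is in $W^{1,p}_{\rm loc}(\Omega_1)$ for some
$p=p(n,\lambda,\Lambda)>1$.
\end{corollary}

Indeed, by \cite{CA3} the potential $u$ is a strictly convex Alexandrov solution of
$\lambda/\Lambda\le\det D^2u\le\Lambda/\lambda$ in $\Omega_1$. So every point of $\Omega_1$ has a
convex neighborhood on whose boundary $u$ agrees with an affine function, and Theorem \ref{reg}
applies there.

\medskip

Let us describe the idea. Reflect the graph of $u$ across the hyperplane $\{z=0\}$ of $\R^{n+1}$,
and let $K$ be the convex body between the two graphs. Take all ellipses in $K$ that are centered
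on $\{z=0\}$ and homothetic to $\{(se,z):ts^2+z^2\le1\}$, where $e$ is a fixed direction and $t$
is large. Their union is convex, so its lower boundary is the graph of a convex function $v\ge u$
with the same boundary values. Let $E=\{u<v\}$. A one-dimensional argument shows that the mass of
$|u|\,u_{ee}$ above level $4t$ is at most $4t|E|$. On the other hand $|u|\,v_{ee}\ge t$ in $E$,
while $(u+v)/2$ has no more Monge-Amp\`ere mass in $E$ than $u$ has. This forces
$|u|\,u_{ee}\ge ct$ on half of $E$. The two facts together give higher integrability.

Several ingredients come from earlier work. The plan of bounding the tail of the Hessian by the
measure of an auxiliary set, and then that measure by a level set of the Hessian, is from
\cite{DF}, where the auxiliary set is a level set of a maximal function over sections.
Closest to our construction are the following. Lyu \cite[Section 2]{Lyu} compares Hessian
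measures of $u$ and of a majorant built from mollifications. The paper \cite[Section 2]{LYYZ}
uses convex envelopes in one variable, a device it attributes to Sz\'ekelyhidi. Liu and Lu
\cite[Section 4]{LL} compare masses on the non-contact set of an obstacle problem. The function
$v$ is a relative of the Lasry--Lions regularization \cite{LaLi}, with ellipses in place of
parabolas, and the weight $|u|$ is that of Pogorelov's estimate \cite{Pog}. Lemma \ref{sun} is a
variant of the rising sun lemma of F.~Riesz, and the final integration is Gehring's \cite{Geh}.
What we believe to be new is the choice of $v$, together with its use in Lemma \ref{half}. Since
$v$ keeps the boundary values of $u$, there is no cutoff and no error term, and this is why
Caffarelli's theory is not needed. Our exponent is far from the sharp one of \cite{LYYZ,LL}.

Section \ref{sec:facts} lists the facts we use. In Section \ref{sec:proof} we reduce
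Theorem \ref{reg} to a weighted estimate, Theorem \ref{main}, and then prove that estimate.

\section{Convex functions and their Monge-Amp\`ere measures}\label{sec:facts}

We write $|F|$ for the Lebesgue measure of $F$ and $\|\cdot\|$ for the operator norm. If $w$ is
convex in $\Omega$ and $\partial w$ is its subdifferential, then $\mu_w(F):=|\partial w(F)|$
defines a Radon measure in $\Omega$. The equation $\det D^2u=f$ holds in the Alexandrov sense
when $\mu_u=f\,dx$.

\begin{proposition}\label{facts}
Let $\Omega\subset\R^n$ be a bounded convex domain, and let $w,\tilde w\in C(\overline\Omega)$ be
convex.
\begin{itemize}
\item[(i)] The distributional Hessian $D^2w$ is a locally finite measure with values in the
non-negative symmetric matrices. If $\nabla^2w$ is the density of its absolutely continuous part,
then for a.e.\ $x$
\[
w(x+h)=w(x)+\nabla w(x)\cdot h+\tfrac12\nabla^2w(x)h\cdot h+o(|h|^2).
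\]
\item[(ii)] The absolutely continuous part of $\mu_w$ has density $\det\nabla^2w$.
\item[(iii)] If $\mu_w\ge\mu_{\tilde w}$ in $\Omega$ and $w\le\tilde w$ on $\partial\Omega$, then
$w\le\tilde w$ in $\Omega$.
\item[(iv)] If $w=0$ on $\partial\Omega$, then for $x\in\Omega$ and $p\in\partial w(x)$
\[
|p|\le\frac{|w(x)|}{\dist(x,\partial\Omega)},\qquad
|w(x)|^n\le C(n)(\diam\Omega)^{n-1}\dist(x,\partial\Omega)\,\mu_w(\Omega).
\]
\end{itemize}
\end{proposition}

Part (i) is Alexandrov's theorem \cite[Sections 6.3 and 6.4]{EG}. For (ii) see
\cite[Section 4]{McC}; it follows from (i) by blowing up at $x$, because $\mu_w$ is weakly
continuous under locally uniform convergence. For (iii) and (iv) see
\cite[Section 1.4 and Lemma 3.2.1]{G}. These two parts serve only to reduce Theorem \ref{reg} to
Theorem \ref{main}.

We also need the classical observation behind the comparison principle.

\begin{lemma}\label{comp}
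Let $u\le w$ be continuous convex functions on $\overline\Omega$ that agree on $\partial\Omega$,
and let $E:=\{u<w\}$. Then $\mu_w(E)\le\mu_u(E)$.
\end{lemma}

\begin{proof}
Let $\ell$ be an affine function supporting $w$ at a point of $E$. Then the minimum of $u-\ell$
over $\overline\Omega$ is negative. At a minimum point $x$ we have $u(x)<\ell(x)\le w(x)$, so
$x\in E\subset\Omega$ and $\nabla\ell\in\partial u(x)$. Hence $\partial w(E)\subset\partial u(E)$.
\end{proof}

\section{Proof of Theorem \ref{reg}}\label{sec:proof}

Theorem \ref{reg} follows from an integral version of Pogorelov's estimate.

\begin{theorem}\label{main}
Let $u$ be an Alexandrov solution of \eqref{MA} that is Lipschitz with constant $L$, and let
$\e=2^{-n-6}\lambda/\Lambda$. Then for every unit vector $e$ the measure $\partial_{ee}u$ is
absolutely continuous, and
\[
\int_\Omega\big(|u|\,\partial_{ee}u\big)^{1+\e}\le(4L^2)^{1+\e}\,|\Omega|.
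\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{reg} from Theorem \ref{main}]
Let $d:=\dist(\Omega',\partial\Omega)$ and $\delta:=\lambda^{1/n}d^2/4$. For $x_0\in\Omega'$,
Proposition \ref{facts}(iii) in $B(x_0,d)$ with $\tilde w=\lambda^{1/n}(|x-x_0|^2-d^2)/2$ gives
$u(x_0)\le-2\delta$. On the convex domain $U:=\{u<-\delta\}$ the function $u+\delta$ solves
\eqref{MA}, and by Proposition \ref{facts}(iv) it is Lipschitz with constant
\[
L:=C(n)(\diam\Omega)^{n-1}\Lambda|\Omega|\,\delta^{1-n}.
\]
Apply Theorem \ref{main} to $u+\delta$ in $U$, in each coordinate direction. A non-negative
matrix is bounded by its trace, so $D^2u$ is absolutely continuous in $U$ and
$\|D^2u\|\le\sum_i\partial_{ii}u$. Since $|u+\delta|\ge\delta$ in $\Omega'$, we get
\[
\int_{\Omega'}\|D^2u\|^{1+\e}\le(4nL^2/\delta)^{1+\e}|\Omega|.
\]
This is \eqref{power}. It implies \eqref{ulogu} because $r\log^k(2+r)\le C(k,\e)(1+r^{1+\e})$ for
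$r\ge0$.
\end{proof}

From now on $u$ is as in Theorem \ref{main}; note that $u<0$ in $\Omega$. After a rotation
$e=e_n$, and we write $x=(y,s)\in\R^{n-1}\times\R$. Consider the non-negative measure on $\Omega$
\[
\nu:=|u|\,\partial_{ee}u=g\,dx+\nu_{\rm sing},\qquad g:=|u|\,\nabla^2u\,e\cdot e,
\]
where $\nu_{\rm sing}$ is its singular part.

Extend $u$ by zero outside $\Omega$, and fix $t\ge L^2$. For each $y$ let
\[
\phi_y(s):=u(y,s)^2+ts^2,
\]
and let $\psi_y$ be the largest convex function on $\R$ below $\phi_y$. Then
$ts^2\le\psi_y\le\phi_y$. Moreover $\psi_y$ is affine on every interval where $\psi_y<\phi_y$,
since otherwise a short arc of its graph could be replaced by a chord. Define $v$ and $E$ by
\begin{equation}\label{defv}
v(y,s):=-\sqrt{\psi_y(s)-ts^2},\qquad E:=\{u<v\}.
\end{equation}
Thus $u\le v\le0$, and $E\subset\Omega$ is the set where $\psi_y(s)<\phi_y(s)$.

Although $v$ is defined one line at a time, it is convex in all the variables.

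\begin{lemma}\label{convex}
The function $v$ is convex and continuous on $\overline\Omega$. In particular $E$ is open.
\end{lemma}

\begin{proof}
In $\overline\Omega\times\R$ consider the sets $K_u:=\{|z|\le|u(x)|\}$ and
$K_v:=\{|z|\le|v(x)|\}$. The first is closed and convex. By an \emph{ellipse} we mean a set
$((y,c),0)+rZ$ with $r\ge0$, where $Z:=\{(se,z):ts^2+z^2\le1\}$. We claim that $K_v$ is the union
of the ellipses contained in $K_u$.

For $r>0$, the ellipse $((y,c),0)+rZ$ lies in $K_u$ if and only if
\begin{equation}\label{ellipse}
r^2-t(s-c)^2\le u(y,s)^2\qquad\text{for all }s\in\R,
\end{equation}
that is, if and only if the affine function $\ell(s)=ts^2+r^2-t(s-c)^2$ lies below $\phi_y$.
In that case $\ell\le\psi_y$, so \eqref{ellipse} holds with $v$ in place of $u$, and the ellipse
lies in $K_v$. Conversely, if $v(y,s_0)<0$, a supporting line of $\psi_y$ at $s_0$ exceeds $ts^2$
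at $s_0$, so it has the form $\ell$ for some $c$ and some $r>0$. The corresponding ellipse lies in
$K_u$ and contains all points $((y,s_0),z)$ with $|z|\le|v(y,s_0)|$. The ellipses with $r=0$
account for $\overline\Omega\times\{0\}$, and the claim follows.

A convex combination (in the sense of Minkowski) of two ellipses in $K_u$ is an ellipse, and it
lies in $K_u$. Hence $K_v$ is convex, and so is $v$. Therefore $v$ is continuous in $\Omega$, and
it is continuous at $\partial\Omega$ because $u\le v\le0$.
\end{proof}

Next we show that $\nu$ can concentrate only to the extent allowed by the size of $E$.

\begin{lemma}\label{sun}
For every Borel set $F\subset\Omega$ we have $\nu(F)\le2t\,|F\cup E|$.
\end{lemma}

\begin{proof}
By outer regularity of Lebesgue measure, it suffices to prove $\nu(O)\le2t|O|$ for open sets $O$
with $E\subset O\subset\Omega$. Let primes denote derivatives in $s$ for fixed $y$. By Fubini's
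theorem, the measure $\partial_{ee}u$ is the integral in $y$ of the one-dimensional measures
$u''$. So it suffices to show that
\begin{equation}\label{interval}
\int_{(a,b)}|u|\,u''\le2t(b-a)
\end{equation}
for every $y$ and every component $(a,b)$ of $\{s:(y,s)\in O\}$.

The function $u'$ has bounded variation on $\R$, and $|u'|\le L$. As measures on $\R$,
\[
\tfrac12\phi_y''=\big(t+(u')^2\big)\,ds-|u|\,u''\le2t\,ds-|u|\,u'' ,
\]
and $|u|\,u''\ge0$. The points $(y,a)$ and $(y,b)$ are not in $E$, so the convex function
$\psi_y$ touches $\phi_y$ from below at $a$ and at $b$. The one-sided derivatives therefore satisfy
\[
\phi_y'(a-)\le\psi_y'(a-)\le\psi_y'(b+)\le\phi_y'(b+).
\]
Thus $\phi_y''([a,b])\ge0$, and \eqref{interval} follows.
\end{proof}

The equation enters in the last lemma, which says that $g$ is at least of order $t$ on half of $E$.

\begin{lemma}\label{half}
Let $M:=2^{n+1}\Lambda/\lambda$. Then $|E|\le2\,|\{Mg>t\}|$.
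\end{lemma}

\begin{proof}
By Lemma \ref{convex} and Proposition \ref{facts}(i)--(ii), at almost every point of $E$ both $u$
and $v$ have second order expansions, with Hessians $P:=\nabla^2u$ and $Q:=\nabla^2v\ge0$, and
$\det P\ge\lambda$. Near such a point $v^2+ts^2=\psi_y$ is affine in $s$. Hence
$v\,Qe\cdot e+(\partial_ev)^2+t=0$, and so
\[
|u|\,Qe\cdot e\ge|v|\,Qe\cdot e\ge t .
\]
The matrix $P^{-1/2}QP^{-1/2}$ has non-negative eigenvalues $\kappa_i$, and the largest is at
least $(Qe\cdot e)/(Pe\cdot e)\ge t/g$. Therefore
\[
\det(P+Q)=\det P\,\prod_{i=1}^n(1+\kappa_i)\ge\lambda\,\frac tg\qquad\text{a.e.\ in }E.
\]
The convex function $w:=(u+v)/2$ lies above $u$, vanishes on $\partial\Omega$, and satisfies
$\{u<w\}=E$. By Proposition \ref{facts}(ii) and Lemma \ref{comp},
\[
2^{-n}\lambda\int_E\frac tg\le\int_E\det\nabla^2w\le\mu_w(E)\le\mu_u(E)\le\Lambda|E|.
\]
So $\int_Et/g\le M|E|/2$, and by Chebyshev's inequality $|E\cap\{Mg\le t\}|\le|E|/2$.
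\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{sun} with $F=\Omega$ and $t=L^2$ gives
\begin{equation}\label{mass}
\int_\Omega g\le\nu(\Omega)\le2L^2|\Omega|.
\end{equation}
Now let $t\ge L^2$, and let $F$ be the union of $\{g>4t\}$ and a Lebesgue null set that carries
$\nu_{\rm sing}$. Then $2t|F|\le\nu(F)/2$, so Lemma \ref{sun} gives $\nu(F)\le4t|E|$. By
Lemma \ref{half},
\begin{equation}\label{key}
\nu_{\rm sing}(\Omega)+\int_{\{g>4t\}}g\le8t\,|\{Mg>t\}|\qquad\text{for all }t\ge L^2.
\end{equation}
Since $g\in L^1(\Omega)$, the right hand side tends to zero as $t\to\infty$. Hence
$\nu_{\rm sing}=0$, and $\partial_{ee}u$ is absolutely continuous.

For $m>L^2$ set $g_m:=\min\{g/4,m\}$. Multiply \eqref{key} by $\e t^{\e-1}$ and integrate over
$t\in(L^2,m)$. By Fubini's theorem,
\[
\int_\Omega g\,\big(g_m^\e-L^{2\e}\big)_+
\le8\e\int_\Omega\min\{Mg,m\}^{1+\e}
\le8\e M(4M)^\e\int_\Omega g\,g_m^\e .
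\]
Since $\e=1/(32M)$, we have $(4M)^\e\le2$ and so $8\e M(4M)^\e\le1/2$. The last integral is
finite, so it can be absorbed on the left. With \eqref{mass} this gives
\[
\int_\Omega g\,g_m^\e\le2L^{2\e}\int_\Omega g\le4L^{2+2\e}|\Omega|.
\]
Letting $m\to\infty$ we obtain $\int_\Omega g^{1+\e}\le(4L^2)^{1+\e}|\Omega|$.
\end{proof}

\end{document}
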